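\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}

\title{A short proof of the existence and order\\ of the self--binding transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ikoma and My\'sliwy proved that, in dimensions two and three, the Hartree functional with a short--range potential has minimizers above a positive critical coupling and none below it. At the critical coupling there is a minimizer if $d=3$ and, for a class of radial potentials, none if $d=2$. We give a short proof of these results and of their theorem on metastable states. All the minimizers come from one estimate, obtained by applying a quartic inequality to a localized function and integrating over the centre of the localization. The proof also removes every assumption on the derivatives of the potential.
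\end{abstract}

\section{Introduction}

\subsection{Motivation}

\subsubsection{Linear and non--linear binding}

An arbitrarily shallow potential well binds a quantum particle on the line and in the plane \cite{Simon}, but not in space. One can ask what happens when the particle creates the well itself. The energy is then the Hartree, or Pekar, functional
\begin{equation}\label{energy}
\cE_g(u):=\frac12\int_{\R^d}|\nabla u|^2\,dx-\frac g4\iint_{\R^d\times\R^d}|u(x)|^2V(x-y)|u(y)|^2\,dx\,dy ,
\end{equation}
with coupling constant $g>0$. Binding means that $\cE_g$ has a minimizer of prescribed $L^2$ norm.

\subsubsection{Brief description of the results}

Ikoma and My\'sliwy \cite{IM} showed that binding sets in at a critical coupling $g^*$, which is positive for $d=2,3$. They call the transition \emph{first order} if a minimizer exists at $g=g^*$ and \emph{second order} otherwise. They proved that it is first order for $d=3$ and, under further conditions on $V$, second order for $d=2$.

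The aim of this paper is a simpler proof. We identify $1/g^*$ with the largest possible ratio of interaction to kinetic energy, and read off the order of the transition from the behaviour of this ratio on widely spread functions. For $d=3$ the ratio tends to zero on such functions, and the supremum is attained. For $d=2$ and $V\ge0$, spreading a function far enough strictly increases the ratio, and the supremum is not attained.

\subsubsection{Background}

Existence theory for \eqref{energy} goes back to Lieb \cite{Lieb} for the Coulomb potential and to Lions \cite{Lions} for general potentials at negative energy. The usual compactness proof has two steps. One finds a non--zero weak limit by a vanishing lemma, and then excludes a partial loss of mass by splitting the energy as in \cite{BL}; see \cite{Sabin} for a survey.

The proof in \cite{IM} follows this scheme, after establishing continuity and subadditivity of the ground state energy. At the critical coupling it adds the Cwikel--Lieb--Rozenblum inequality for $d=3$. For $d=2$ it uses rearrangement and a non--local Pokhozaev identity, which in turn requires regularity and decay estimates. We know of no other proof for general $V$. For the Yukawa potential in $d=3$, Lv and Zhang \cite{LZ} recently identified the threshold and its minimizer through a sharp inequality specific to that kernel.

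\subsection{Main result}

Let $d\in\{1,2,3\}$ and $p:=\max\{1,d/2\}$. Functions are real--valued, and $B_r$ is the ball of radius $r$ centred at the origin. The following conditions are in force everywhere below.
\begin{itemize}
\item[(A1)] $V\in L^p(\R^d)$.
\item[(A2)] $\inf_{B_{r_0}}V>0$ for some $r_0>0$.
\end{itemize}
Fix $m>0$ and, for $g>0$, consider
\begin{equation}\label{minpro}
e(g,m):=\inf_{S_m}\cE_g,\qquad S_m:=\{u\in H^1(\R^d):\|u\|_2^2=m\}.
\end{equation}
The three theorems are numbered as in \cite{IM}. The first gives the existence of the transition.

\begin{theorem}\label{T1}
There is $g_d^*(m)\in[0,\infty)$ such that $e(g,m)<0$ exactly when $g>g_d^*(m)$. The infimum \eqref{minpro} is attained for $g>g_d^*(m)$ and is not attained for $0<g<g_d^*(m)$. If $d=2,3$, then $g_d^*(m)>0$. If $d=1$ and $V\ge0$, then $g_1^*(m)=0$.
\end{theorem}

The second determines its order.

\begin{theorem}\label{T2}
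Let $g=g_d^*(m)$.
\begin{enumerate}
\item If $d=3$, the infimum \eqref{minpro} is attained.
\item If $d=2$ and $V\ge0$, it is not attained.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{IM}, assertion 2 is proved for radial non--increasing $V\in C^1\cap L^1$ such that $x\cdot\nabla V\in L^1$ and $V+\frac12x\cdot\nabla V$ vanishes on exactly one circle. Such potentials are non--negative, so Theorem~\ref{T2} contains that result.
\end{remark}

The third describes critical points other than global minimizers.

\begin{theorem}\label{T3}
Let $d=3$.
\begin{enumerate}
\item Let $V$ be radial and non--negative. There is $g_1>0$ such that $\cE_g|_{S_m}$ has a critical point of positive energy for every $g>g_1$. If $V$ is also non--increasing, one can take $g_1<g_3^*(m)$.
\item There are $\rho_0>0$ and $g_3\in(0,g_3^*(m))$ such that, for $g_3<g<g_3^*(m)$, the infimum
\[
\widetilde e(g,m):=\inf\{\cE_g(u):u\in S_m,\ \|\nabla u\|_2^2>\rho_0^2/4\}
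\]
is positive and attained. In particular, $\cE_g|_{S_m}$ has a local minimizer.
\item There is $g_2>0$ such that $\cE_g|_{S_m}$ has no critical point for $0<g<g_2$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{IM}, assertions 1 and 3 carry additional hypotheses on $x\cdot\nabla V$, and assertion 3 excludes only critical points that are radial or of one sign.
\end{remark}

We close with the ideas of the proofs and their sources. The main step is Lemma~\ref{local}: a function that nearly saturates a valid quartic inequality has almost all of its mass in one ball. This gives tightness directly, with no vanishing lemma, energy splitting or subadditivity. As a result, Theorems~\ref{T1} and~\ref{T2}, proved in Sections~\ref{S2}--\ref{S4}, need only the Young and Gagliardo--Nirenberg inequalities and Rellich's theorem. The Euler--Lagrange equation plays no part in their proofs.

Lemma~\ref{local} can be viewed as a version of Lions' vanishing lemma \cite[Part 2, Lemma I.1]{Lions} in which no constant is lost. Its ingredients are classical: the IMS localization formula \cite{CFKS}, and averaging over translates of a cutoff as in \cite{CLY}. The passage from the energy to a quartic inequality is a form of the principle that energy ground states are action ground states \cite{DST,JLa}.

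Describing a threshold by a quotient goes back at least to Weinstein \cite{Weinstein}. For $d=2$, the dilation limit and the non--strict inequality in Lemma~\ref{spread} appear in Lewin, Nam and Rougerie \cite[Section 2.2.1]{LNR}; here we use that the inequality is strict. The estimates of Lemma~\ref{ends} are in \cite{IM}, where the one at small kinetic energy is used only for metastable states.

For Theorem~\ref{T3} we keep the mountain pass geometry of \cite{IM} and its local minimization problem, which comes from \cite{JLb}. The local minimizer is a further application of Lemma~\ref{local}. In the mountain pass argument, positivity replaces the augmented functional used in \cite{IM}. Non--existence for small $g$ is Kato's argument \cite{Kato} that a small potential in $\R^3$ produces no eigenvalues.

\section{Preliminaries}\label{S2}

For a kernel $U$, put
\[
\cK(u):=\frac12\|\nabla u\|_2^2,\qquad
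\cV_U(u):=\frac14\iint|u(x)|^2U(x-y)|u(y)|^2\,dx\,dy,\qquad \cV:=\cV_V ,
\]
so that $\cE_g=\cK-g\cV$. The Young and Gagliardo--Nirenberg inequalities give, for $u\in S_m$ and $q\in\{1,p,\infty\}$,
\begin{equation}\label{basic}
|\cV_U(u)|\le\tfrac14\|U\|_q\|u\|_{s}^4\le C\|U\|_q\,\cK(u)^{d/(2q)},\qquad s=\frac4{2-1/q}\in[2,4],
\end{equation}
where $C=C(d,m)$. With $q=p$, Young's inequality also shows that $\cV$ is continuous on $L^s$. By interpolation, $\cV(u_n)\to\cV(u)$ whenever $\{u_n\}$ is bounded in $H^1$ and $u_n\to u$ in $L^2$.

\begin{lemma}\label{ends}
On $S_m$, the ratio $\cV(u)/\cK(u)$ tends to $0$ as $\cK(u)\to\infty$. If $d=3$, it also tends to $0$ as $\cK(u)\to0$.
\end{lemma}

\begin{proof}
For $d=1$, use \eqref{basic} with $q=1$. For $d=2,3$ and $\e>0$, choose $U\in L^1\cap L^\infty$ with $\|V-U\|_{d/2}<\e$. Apply \eqref{basic} to $V-U$ with $q=d/2$, and to $U$ with $q=\infty$ and $q=1$. This gives
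\[
|\cV(u)|/\cK(u)\le C\e+C_\e\min\{\cK(u)^{-1},\cK(u)^{d/2-1}\}.\qedhere
\]
\end{proof}

In particular, $\cE_g$ is bounded below on $S_m$, and its sublevel sets in $S_m$ are bounded in $H^1$.

Define $g^*=g_d^*(m)\in[0,\infty)$ by
\begin{equation}\label{gstar}
\frac1{g^*}:=\sup_{u\in S_m}\frac{\cV(u)}{\cK(u)}\in(0,\infty].
\end{equation}
The supremum is positive because (A2) gives $\cV(u)>0$ for $u\in S_m$ supported in $B_{r_0/2}$. For $d=2,3$ it is finite by \eqref{basic} with $q=d/2$, so $g^*>0$. By definition, $e(g,m)<0$ exactly when $g>g^*$.

The dilations $u^t:=t^{d/2}u(t\,\cdot)$ preserve $S_m$ and satisfy $\cK(u^t)=t^2\cK(u)$. By \eqref{basic}, $\cE_g(u^t)\to0$ as $t\downarrow0$. Therefore
\begin{equation}\label{below}
\cE_g\ge(1-g/g^*)\,\cK\ \text{ on }S_m\quad\text{and}\quad e(g,m)=0\qquad\text{for }0<g\le g^*.
\end{equation}

\begin{lemma}\label{spread}
If $d\le2$ and $V\ge0$, then every $u\in S_m$ satisfies
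\[
\lim_{t\downarrow0}t^{-d}\,\cV(u^t)=\tfrac14\|V\|_1\|u\|_4^4>\cV(u).
\]
\end{lemma}

\begin{proof}
Let $\rho:=|u|^2\in L^2$ and
\[
A(x):=\int\rho(x+y)\rho(y)\,dy=\|u\|_4^4-\tfrac12\|\rho(\cdot+x)-\rho\|_2^2 .
\]
The function $A$ is continuous. Also $0\le A(x)<A(0)$ for $x\ne0$, since a non--zero integrable function cannot be periodic. A change of variables gives $4t^{-d}\cV(u^t)=\int V(x)A(tx)\,dx$. The limit follows by dominated convergence, and the strict inequality by taking $t=1$.
\end{proof}

\section{Existence of minimizers above the critical coupling}\label{S3}

We first prove the localization estimate. For $R\ge1$, let
\[
T_R(u):=\iint_{|x-y|\ge R}|u(x)|^2|u(y)|^2\,dx\,dy .
\]

\begin{lemma}\label{local}
Let $\lambda,L>0$ and $\cH(w):=\cK(w)+\lambda\|w\|_2^2$. Suppose that
\begin{equation}\label{quartic}
L\,\cV(w)\le\cH(w)^2\qquad\text{for all }w\in H^1(\R^d).
\end{equation}
Then, uniformly for $u$ in $H^1$--bounded subsets of $S_m$,
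\[
\lambda^2\,T_R(u)\le\cH(u)^2-L\,\cV(u)+o(1)\qquad\text{as }R\to\infty .
\]
\end{lemma}

\begin{proof}
Fix an even $\chi\in C_c^\infty(B_{1/2})$ with $\int\chi^4=1$, and set
\[
\chi_R:=R^{-d/4}\chi(\cdot/R),\qquad \phi_R:=\chi_R^2*\chi_R^2=\phi_1(\cdot/R).
\]
Then $0\le\phi_R\le\phi_R(0)=1$, $\phi_R=0$ outside $B_R$, and $\phi_R\to1$ pointwise. We apply \eqref{quartic} to $w_z:=\chi_R(\cdot-z)u$ and integrate over $z\in\R^d$.

Since $\int\chi_R^2(x-z)\chi_R^2(y-z)\,dz=\phi_R(x-y)$, Fubini's theorem gives
\[
\int\cV(w_z)\,dz=\cV_{\phi_RV}(u)=\cV(u)+o(1).
\]
The last step uses \eqref{basic} and $\|(1-\phi_R)V\|_p\to0$.

Let $h:=\frac12|\nabla u|^2+\lambda|u|^2$, so that $\int h=\cH(u)$. For $\eta\in C_c^\infty$, integration by parts gives $\int|\nabla(\eta u)|^2=\int\eta^2|\nabla u|^2-\int(\eta\Delta\eta)|u|^2$. Hence
\[
\cH(w_z)=(\chi_R^2*h)(z)-\tfrac12\big((\chi_R\Delta\chi_R)*|u|^2\big)(z).
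\]
By Young's inequality, the two terms have $L^2(dz)$ norms at most $\cH(u)$ and $\frac m2\|\chi\Delta\chi\|_2R^{-2}$, respectively. Thus
\[
\int\cH(w_z)^2\,dz=\iint h(x)\phi_R(x-y)h(y)\,dx\,dy+O(R^{-2})\le\cH(u)^2-\lambda^2T_R(u)+O(R^{-2}),
\]
where we used $\phi_R\le\mathbf 1_{B_R}$ and $h\ge\lambda|u|^2$. The claim now follows from $L\int\cV(w_z)\,dz\le\int\cH(w_z)^2\,dz$.
\end{proof}

In the next statement, hypothesis \eqref{parabola} holds trivially when $c=e(g,m)$. This is the only case needed for Theorems~\ref{T1} and~\ref{T2}.

\begin{proposition}\label{compact}
Let $\{u_n\}\subset S_m$ satisfy $\cK(u_n)\to k$ and $\cE_g(u_n)\to c$, where $k>2c$. Suppose that
\begin{equation}\label{parabola}
\cE_g(w)\ge c-\frac{(\cK(w)-k)^2}{4(k-c)}\qquad\text{for all }w\in S_m .
\end{equation}
Then, after translations, a subsequence of $\{u_n\}$ converges in $H^1$. Its limit $u\in S_m$ satisfies $\cK(u)=k$ and $\cE_g(u)=c$.
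\end{proposition}

\begin{proof}
Since $k\ge0$ and $k>2c$, the numbers $\lambda:=(k-2c)/m$ and $L:=4g(k-c)$ are positive. For $w\in S_m$, \eqref{parabola} reads
\[
L\,\cV(w)\le4(k-c)(\cK(w)-c)+(\cK(w)-k)^2=(\cK(w)+k-2c)^2=\cH(w)^2 .
\]
Both $\cV$ and $\cH^2$ are homogeneous of degree four, so \eqref{quartic} holds. Moreover, $L\cV(u_n)$ and $\cH(u_n)^2$ both tend to $4(k-c)^2$. Lemma~\ref{local} therefore yields
\begin{equation}\label{tight}
\lim_{R\to\infty}\limsup_{n\to\infty}T_R(u_n)=0 .
\end{equation}

Fix $R_0$ with $T_{R_0}(u_n)<m^2/2$ for all large $n$. Then $|u_n|^2$ has mass greater than $m/2$ in some ball of radius $R_0$, and we translate $u_n$ so that this ball is $B_{R_0}$. It follows that
\[
\frac m2\int_{|x|\ge R+R_0}|u_n|^2\,dx\le T_R(u_n).
\]
By \eqref{tight} and Rellich's theorem, a subsequence converges to some $u\in S_m$, weakly in $H^1$ and strongly in $L^2$. Finally,
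\[
\cH(u)^2\ge L\,\cV(u)=\lim L\,\cV(u_n)=\lim\cH(u_n)^2 .
\]
As $\cH^{1/2}$ is an equivalent Hilbert norm on $H^1$, the convergence is strong in $H^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $g>g^*$, so that $c:=e(g,m)<0$. A minimizing sequence is bounded in $H^1$, so we may assume $\cK(u_n)\to k\ge0>2c$. Proposition~\ref{compact} gives a minimizer.

For $0<g<g^*$, \eqref{below} shows that $\cE_g>0=e(g,m)$ on $S_m$, so there is no minimizer. If $d=1$ and $V\ge0$, Lemma~\ref{spread} gives $\cV(u^t)/\cK(u^t)\to\infty$ as $t\downarrow0$, so $g^*=0$. The remaining assertions were noted after \eqref{gstar}.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S4}

By \eqref{below}, $e(g^*,m)=0$. The minimizers of $\cE_{g^*}$ are thus exactly the maximizers in \eqref{gstar}.

\subsection{Existence at the critical coupling for $d=3$}

Let $\{u_n\}$ be a maximizing sequence for \eqref{gstar}. By Lemma~\ref{ends}, $\cK(u_n)$ stays away from $0$ and $\infty$, so we may assume $\cK(u_n)\to k\in(0,\infty)$. Then $\cE_{g^*}(u_n)\to0=e(g^*,m)$, and Proposition~\ref{compact} with $c=0$ gives a minimizer. \qed

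\subsection{Non--existence at the critical coupling for $d=2$}

For every $u\in S_m$, Lemma~\ref{spread} gives
\[
\frac{\cV(u)}{\cK(u)}<\lim_{t\downarrow0}\frac{\cV(u^t)}{\cK(u^t)}\le\frac1{g^*}.
\]
Hence \eqref{gstar} has no maximizer. \qed

\section{Proof of Theorem \ref{T3}}

From now on $d=3$. The functional $\cE_g$ is $C^1$ on $H^1$, with
\[
\cE_g'(u)=-\Delta u-\Phi_uu,\qquad \Phi_u:=\tfrac g2\big(V+V(-\,\cdot)\big)*u^2 .
\]
By Young's inequality, $\|\Phi_u\|_{3/2}\le gm\|V\|_{3/2}$ on $S_m$, and $u\mapsto\Phi_u$ is continuous from $L^3$ to $L^3$. By Lemma~\ref{ends}, for each $G>0$ we can fix $\kappa=\kappa(G)>0$ such that
\begin{equation}\label{wall}
\cE_g(w)\ge\tfrac12\cK(w)\qquad\text{if }0<g\le G,\ w\in S_m,\ \cK(w)\le\kappa .
\end{equation}

\subsection{Absence of critical points at weak coupling}

\begin{proof}[Proof of assertion 3]
A critical point $u\in S_m$ solves $(-\Delta+\lambda)u=\Phi_uu$ for some $\lambda\in\R$, and $\Phi_uu\in L^{6/5}\cap L^2$. For $\e>0$, let $v_\e:=(-\Delta+\lambda+i\e)^{-1}(\Phi_uu)$. By dominated convergence,
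\[
\widehat v_\e=\frac{|\xi|^2+\lambda}{|\xi|^2+\lambda+i\e}\,\widehat u\to\widehat u\quad\text{in }L^2\text{ as }\e\downarrow0 .
\]
The resolvent is convolution with $e^{-\sigma|x|}/(4\pi|x|)$, where $\sigma^2=\lambda+i\e$ and $\operatorname{Re}\sigma>0$. Hence $|v_\e|$, and therefore $|u|$, is at most $(4\pi|x|)^{-1}*|\Phi_uu|$ almost everywhere. The Hardy--Littlewood--Sobolev and H\"older inequalities give
\[
\|u\|_6\le C\|\Phi_uu\|_{6/5}\le Cgm\|V\|_{3/2}\|u\|_6
\]
with an absolute constant $C$. Thus $g\ge g_2:=(Cm\|V\|_{3/2})^{-1}$.
\end{proof}

\subsection{A critical point of positive energy}

Let $\Sigma$ be the manifold of radial functions in $S_m$. We use two standard results. The first is that the radial subspace of $H^1(\R^3)$ embeds compactly in $L^3$ \cite{Strauss}.

The second is the mountain pass principle in the following form \cite[Theorem 3.2]{Ghoussoub}. Let $E\in C^1(\Sigma)$, and let $\Gamma$ be the set of continuous paths in $\Sigma$ joining two given points. Suppose that $c:=\inf_{\gamma\in\Gamma}\max_\gamma E$ exceeds the values of $E$ at both points. If $\gamma_n\in\Gamma$ and $\max_{\gamma_n}E\to c$, then there are $u_n\in\Sigma$ with
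\begin{equation}\label{PS}
E(u_n)\to c,\qquad\|dE(u_n)\|\to0,\qquad\operatorname{dist}_{H^1}(u_n,\gamma_n)\to0 .
\end{equation}

\begin{proof}[Proof of assertion 1]
Fix $0\le\omega\in\Sigma$ with $\cV(\omega)>0$, and put $g_0:=\cK(\omega)/\cV(\omega)$. If $V$ is non--increasing, take for $\omega$ the symmetric decreasing rearrangement of the minimizer in Theorem~\ref{T2}. In that case rearrangement does not increase $\cK$ and does not decrease $\cV$ \cite[3.7 and 7.17]{LL}, so $g_0=g^*$.

Given $g$, let $G:=\max\{g,g_0\}$ and $\kappa:=\kappa(G)$. Since $\cE_G(\omega)\le0$, \eqref{wall} forces $\cK(\omega)>\kappa$. There is $g_1\in(0,g_0)$ such that $\cE_g(\omega)<\kappa/2$ for all $g>g_1$. Indeed, $\cE_g(\omega)\le0$ for $g\ge g_0$, and $\kappa$ does not depend on $g$ for $g\le g_0$.

Fix $g>g_1$, and choose $t$ so small that $\cK(\omega^t)<\kappa$ and $\cE_g(\omega^t)<\kappa/2$. The dilations join $\omega^t$ to $\omega$ in $\Sigma$, and every path between these points meets $\{\cK=\kappa\}$. By \eqref{wall}, the mountain pass level satisfies $c\ge\kappa/2$. Replacing a path $\gamma$ by $|\gamma|$ changes neither its endpoints nor the energy along it. We thus obtain \eqref{PS} for $E=\cE_g|_\Sigma$ with paths $\gamma_n$ of non--negative functions.

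The sequence $\{u_n\}$ is bounded in $H^1$. Along a subsequence, $u_n\to u\ge0$ weakly in $H^1$ and strongly in $L^3$, and the multipliers $-\cE_g'(u_n)u_n/m$ converge to some $\lambda$. Then $\Phi_{u_n}u_n\to\Phi_uu$ in $L^{3/2}\subset H^{-1}$. The $H^{-1}$ norm of a radial distribution can be computed on radial test functions, so \eqref{PS} gives
\begin{equation}\label{limit}
(-\Delta+\lambda)u_n\to\Phi_uu\quad\text{in }H^{-1}(\R^3).
\end{equation}
If $\lambda>0$, this implies $u_n\to u$ in $H^1$, and $u$ is a critical point of $\cE_g|_{S_m}$ with energy $c>0$.

It remains to exclude $\lambda\le0$. In that case $-\Delta u\ge\Phi_uu\ge0$. Test this against $\zeta(\cdot/R)$, where $0\le\zeta\in C_c^\infty$ equals $1$ on $B_1$, to get
\[
\int_{B_R}\Phi_uu\,dx\le R^{-1/2}\|\Delta\zeta\|_2\|u\|_2\to0\qquad\text{as }R\to\infty .
\]
So $\Phi_uu=0$, whence $\cV(u_n)\to\cV(u)=0$ and $\cK(u_n)\to c$. Testing \eqref{limit} with $u_n$ gives $\lambda=-\mu^2$, where $\mu:=\sqrt{2c/m}>0$. With the unitary Fourier transform, \eqref{limit} now says that
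\[
\int\frac{(|\xi|^2-\mu^2)^2}{1+|\xi|^2}\,|\widehat u_n(\xi)|^2\,d\xi\to0 .
\]
Thus the radial measures $|\widehat u_n|^2d\xi$, of mass $m$, concentrate on the sphere $|\xi|=\mu$. For $|y|=3\pi/(2\mu)$ we obtain
\[
\int u_n(x)u_n(x+y)\,dx=\int\frac{\sin(|\xi||y|)}{|\xi||y|}\,|\widehat u_n(\xi)|^2\,d\xi\to-\frac{2m}{3\pi}<0 .
\]
This is impossible, because the $L^2$ distance from $u_n$ to the non--negative functions tends to zero.
\end{proof}

\subsection{Local minimizers below the critical coupling}

\begin{proof}[Proof of assertion 2]
Let $\kappa:=\kappa(g^*)$ and $\rho_0^2:=2\kappa$. Then $w\in S_m$ is admissible for $\widetilde e(g,m)$ exactly when $\cK(w)>\kappa/4$. Let $\omega$ minimize $\cE_{g^*}$ on $S_m$. By \eqref{wall}, $\cK(\omega)>\kappa$. Choose $g_3\in(0,g^*)$ so that $\cE_g(\omega)<\kappa/8$ for $g_3<g<g^*$. For such $g$, \eqref{below} shows that $c:=\widetilde e(g,m)$ satisfies
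\[
0<(1-g/g^*)\,\kappa/4\le c<\kappa/8 .
\]
By \eqref{wall}, admissible functions with $\cK\le\kappa$ have energy above $\kappa/8$. Hence there is a minimizing sequence with $\cK(u_n)\to k\ge\kappa>2c$.

We check \eqref{parabola}. If $w$ is admissible, then $\cE_g(w)\ge c$. Otherwise $\cK(w)\le k/4$, and
\[
c-\frac{(\cK(w)-k)^2}{4(k-c)}\le c-\frac{9k}{64}<0<\cE_g(w).
\]
Proposition~\ref{compact} gives $u\in S_m$ with $\cK(u)=k>\kappa/4$ and $\cE_g(u)=c$. The admissible set is open in $S_m$, so $u$ is a local minimizer.
\end{proof}

\end{document}
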